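\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\te}{\theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ninf}[1]{\lVert#1\rVert_{L^\infty}}

\begin{document}

\title[A short proof of the H\"older estimates for CCF]{A short real-variable proof of the H\"older estimates\\ for the C\'ordoba--C\'ordoba--Fontelos equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

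\begin{abstract}
Castro, Enciso and Fern\'andez showed that the solution of $\te_t=(H\te)\te_x$ starting from $(1+x^2)^{-1}$ blows up in finite time, with bounded $C^{2/5}$ norm and diverging $C^{2/3}$ seminorm. We give a short, elementary proof of their theorem. That the solution remains an average of Poisson kernels follows from one estimate for its uniform distance to the finite averages. The divergence follows from a differential inequality for a scale-invariant ratio of three moments. The argument also gives more: the $C^\beta$ seminorms diverge at a power rate for every $\beta>18/29$, and $\ninf{\te_x}$ is comparable to $(T-t)^{-1}$, where $T$ is the singular time.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{eq:CCF}\tag{CCF}
\te_t-u\te_x=0,\qquad u=H\te,\qquad \te(0,\cdot)=\te_0,
\end{equation}
on the real line, where $Hf(x)=\frac1\pi\operatorname{p.v.}\int_\R\frac{f(y)}{x-y}\dd y$. C\'ordoba, C\'ordoba and Fontelos~\cite{CCF} discovered that smooth solutions can break down in finite time, and several other proofs are now available~\cite{CC,Kiselev,LR,SV}. Much less is known about the regularity that survives the breakdown, for which Silvestre and Vicol~\cite{SV} conjectured a $C^{1/2}$ bound. Recently, Castro, Enciso and Fern\'andez~\cite{CEF} placed the H\"older threshold of one particular solution between $2/5$ and $2/3$.

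Our purpose is to give a simpler proof of their result. The statement below is \cite[Theorem~1.1]{CEF}, except that the range $\beta\ge2/3$ in (iii) is enlarged to $\beta>18/29=0.6206\ldots$

\begin{theorem}\label{thm:intro}
For $\te_0(x)=(1+x^2)^{-1}$, problem \eqref{eq:CCF} has a unique maximal smooth solution with $\te,u\in C([0,T);H^k(\R))$ for all integers $k\ge0$. It has the following properties.
\begin{itemize}
\item[(i)] $4/3\le T\le2$.
\item[(ii)] If $0<\alpha\le2/5$, then $\sup_{0\le t<T}\bigl(\norm{\te(t)}_{C^\alpha}+\norm{u(t)}_{C^\alpha}\bigr)<\infty$.
\item[(iii)] If $18/29<\beta<1$, and in particular if $2/3\le\beta<1$, then
\[
\lim_{t\uparrow T}\,[\te(t)]_{C^\beta}=\lim_{t\uparrow T}\,[u(t)]_{C^\beta}=\lim_{t\uparrow T}\ninf{\te_x(t)}=+\infty.
\]
\end{itemize}
\end{theorem}

Explicit constants and rates are given in Theorem~\ref{thm:main}. They recover the quantitative version of the result in \cite{CEF} as well; see Remark~\ref{rem:compare}.

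\subsection{Sketch of the proof}
As in \cite{CEF}, the solution is written as an average
\begin{equation}\label{eq:intro}
\te(t,x)=\int\frac{a^2}{a^2+x^2}\dd\mu_t(a)
\end{equation}
against a probability measure on $(0,\infty)$. The three long parts of the proof in \cite{CEF} are replaced as follows.

\emph{The representation.} In \cite[Sections~2--3]{CEF}, the solution is built inside the class \eqref{eq:intro}. That construction uses characteristics in the slit complex plane, the characterization of Stieltjes functions, a nonlinear iteration with moment bounds, and a restarting argument. We instead take the solution given by the usual local theory and estimate its uniform distance $d(t)$ to the \emph{finite} averages. By partial fractions, a suitable explicit time step of length $\ep$ sends finite averages to finite averages. Comparing this step with the true evolution gives
\[
d(t+\ep)\le\bigl(1+C\ep\log(1/\ep)\bigr)d(t)+C\ep^2,
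\]
which forces $d\equiv0$. No complex analysis and no moment bounds are involved.

\emph{The forcing.} The acceleration of a particle is a commutator, hence an absolutely convergent integral. One application of Fubini's theorem evaluates it. This replaces the truncation and limiting arguments of \cite[Section~4]{CEF}.

\emph{The divergence.} In \cite{CEF}, the exponent $2/3$ is an endpoint, reached through a layer-cake estimate and a logarithmic bootstrap. Let $m,J,M$ be the integrals of $a^{-1},a^{-2},a^{-3}$ against $\mu_t$. We observe that $R=mM/J^2$ satisfies $R'\le m(1-R/4)$, so that $1\le R\le4$. The same computation gives $J\le m^{40/11}$. All the lower bounds then come from evaluating $\te$ and $u$ at the single point $m/(4J)$, and $2/3$ is no longer an endpoint.

\subsection{Related results and further questions}
Several ideas below are due to Castro, Enciso and Fern\'andez~\cite{CEF}: the representation \eqref{eq:intro} and the role of composition in the variable $x^2$, the quadratic bound \eqref{eq:quadratic}, the equations for $m$ and $J$, and the use of the length $m/J$. The passage from \eqref{eq:quadratic} to the $C^{2/5}$ bound is also theirs, and we follow it without essential change. Everything we need from \cite{CEF} is proved again here. The inequality $m'\ge m^2/2$ appeared earlier in \cite{CC,SV}.

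Proving that a set is invariant by estimating the distance to it is a classical method for ordinary differential equations~\cite{Nagumo,Brezis}, and we absorb the logarithmic loss in the manner of Yudovich~\cite{Yudovich}. Lemma~\ref{lem:step} is a rational instance of the fact that a Stieltjes function composed with a complete Bernstein function is again Stieltjes~\cite{SSV}.

The exact threshold for the solution in Theorem~\ref{thm:intro}, and its position relative to $1/2$, are not determined here. Self-similar solutions of the differentiated equation were constructed in \cite{HQWW}. For the simplified model of Hoang and Radosz~\cite{HR}, the exact cusp exponent was recently found by Li and Zhang~\cite{LZ}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains two elementary lemmas, from which Section~\ref{sec:invariance} derives \eqref{eq:intro}. The forcing and the evolution of the moments are computed in Section~\ref{sec:forcing}, and Section~\ref{sec:main} completes the proof. Appendix~\ref{app:local} recalls the standard local theory.

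\subsection{Notation}
We write $\te(t)=\te(t,\cdot)$, $[f]_{C^\alpha}=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\alpha$ and $\norm f_{C^\alpha}=\ninf f+[f]_{C^\alpha}$. We also set $P:=1-\te$ and $D:=\partial_t-u\partial_x$, so that $DP=0$ and $Dx=-u$.

\section{Finite averages and two elementary lemmas}\label{sec:prelim}

For $a>0$, consider the Poisson kernel of height one and its conjugate,
\[
p_a(x):=\frac{a^2}{a^2+x^2},\qquad h_a(x):=Hp_a(x)=\frac{ax}{a^2+x^2}.
\]
Differentiation gives $(p_a')^2+(h_a')^2=a^2/(a^2+x^2)^2$. Hence, for $x\ne0$,
\begin{equation}\label{eq:kernel}
\max\{|p_a'(x)|,|h_a'(x)|\}\le\frac{h_a(x)}x\le\frac1a,\qquad |h_a(x)|\le\frac12.
\end{equation}
Let $\cS$ be the set of finite convex combinations of the functions $p_a$. By \eqref{eq:kernel}, each $f\in\cS$ satisfies
\begin{equation}\label{eq:S}
|xf'(x)|\le|Hf(x)|\le\tfrac12.
\end{equation}

An explicit time step for \eqref{eq:CCF} would replace $f(x)$ by $f(x+\ep Hf(x))$. If the term of order $\ep^2$ is dropped from $(x+\ep Hf(x))^2$, this step preserves $\cS$ exactly.

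\begin{lemma}\label{lem:step}
Let $f\in\cS$, $\ep>0$ and $\psi(x):=\sqrt{x^2+2\ep xHf(x)}$. Then $f\circ\psi\in\cS$.
\end{lemma}

\begin{proof}
By convexity, it suffices to show that $p_a\circ\psi\in\cS$ for each $a>0$. Write $f=\sum_{j=1}^nc_jp_{a_j}$ with $c_j>0$ and distinct $a_j$. Then $\psi(x)^2=q(x^2)$, where
\[
q(r):=r+2\ep\sum_{j=1}^n\frac{c_ja_jr}{a_j^2+r},\qquad q'(r)=1+2\ep\sum_{j=1}^n\frac{c_ja_j^3}{(a_j^2+r)^2}>0.
\]
The poles of $q$ cut $\R$ into $n+1$ intervals, and on each of them $q$ increases from $-\infty$ to $+\infty$. Thus $a^2+q$ has $n+1$ simple real zeros. They are negative because $q\ge0$ on $[0,\infty)$, so we may call them $-b_0^2,\dots,-b_n^2$ with $b_k>0$. Since $a^2/(a^2+q)$ is a polynomial of degree $n$ divided by one of degree $n+1$, its partial fraction expansion gives
\[
p_a(\psi(x))=\frac{a^2}{a^2+q(x^2)}=\sum_{k=0}^n\frac{a^2}{b_k^2\,q'(-b_k^2)}\,p_{b_k}(x).
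\]
The coefficients are positive, and setting $x=0$ shows that their sum is one.
\end{proof}

\begin{lemma}\label{lem:log}
If $g\in C^1\cap L^2$ is even and $0<\ep\le1/3$, then
\[
\ninf{Hg}\le\ep\ninf{xg'}+2\log(1/\ep)\ninf g.
\]
\end{lemma}

\begin{proof}
As $Hg$ is odd, we may take $x>0$. The substitution $y=xe^{\pm s}$ gives
\[
Hg(x)=\frac{2x}\pi\operatorname{p.v.}\int_0^\infty\frac{g(y)}{x^2-y^2}\dd y=\frac1\pi\int_0^\infty\frac{g(xe^{-s})-g(xe^s)}{\sinh s}\dd s.
\]
Bound the numerator by $2s\ninf{xg'}$ for $s<\ep$ and by $2\ninf g$ for $s>\ep$. The claim follows from $\sinh s\ge s$ and $\int_\ep^\infty\mathrm ds/\sinh s=\log\coth(\ep/2)\le\log(1+2/\ep)\le2\log(1/\ep)$.
\end{proof}

\section{Preservation of the representation}\label{sec:invariance}

We start from the usual local theory, which holds for arbitrary Sobolev data. See \cite{AMT}, with zero noise, or Appendix~\ref{app:local}.

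\begin{proposition}\label{prop:local}
For each $\te_0\in\bigcap_kH^k$, problem \eqref{eq:CCF} has a unique maximal solution $\te\in\bigcap_kC([0,T);H^k)$. If $T<\infty$, then $\ninf{\te_x(t)}+\ninf{u_x(t)}$ is unbounded on $[0,T)$.
\end{proposition}

From now on $\te_0=p_1$. By uniqueness, $\te$ is even and $u$ is odd in $x$. By the equation, both are smooth in time with values in every $H^k$, so all their derivatives are bounded on $[0,\tau]\times\R$ when $\tau<T$. The flow of $-u$ consists of increasing diffeomorphisms of $\R$ that fix the origin. Its inverse $Y$ satisfies $\te=\te_0\circ Y$, and $Y-x$ and $Y_x$ are bounded on $[0,\tau]\times\R$. In particular,
\begin{equation}\label{eq:basic}
\te(t,0)=1,\qquad \sup_{[0,\tau]\times\R}|x\te_x|<\infty.
\end{equation}

\begin{proposition}\label{prop:rep}
For each $t\in[0,T)$ there is a probability measure $\mu_t$ on $(0,\infty)$ such that
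\begin{equation}\label{eq:rep}
\te(t,x)=\int p_a(x)\dd\mu_t(a),\qquad u(t,x)=\int h_a(x)\dd\mu_t(a).
\end{equation}
\end{proposition}

\begin{proof}
Let $d(t):=\inf_{f\in\cS}\ninf{\te(t)-f}$, so that $d(0)=0$. Fix $\tau<T$. All constants below depend only on the solution on $[0,\tau]$.

\smallskip\noindent\textbf{Step 1.} \emph{One time step.}
Let $0\le t<t+\ep\le\tau$ with $\ep\le1/3$. Take any $f\in\cS$, put $v:=Hf$, and let $\psi$ be as in Lemma~\ref{lem:step}. Since $\te$ is even and $\te_{xx}$ is bounded, $|\te(t,y)-\te(t,z)|\le C|y^2-z^2|$. Moreover, $(x+\ep v)^2-\psi^2=\ep^2v^2$ and $|v|\le1/2$. Taylor's formula therefore gives, uniformly in $x$ and $f$,
\begin{align*}
\te(t,\psi(x))&=\te(t,x+\ep v(x))+O(\ep^2)=\te(t,x)+\ep v(x)\te_x(t,x)+O(\ep^2),\\
\te(t+\ep,x)&=\te(t,x)+\ep u(t,x)\te_x(t,x)+O(\ep^2).
\end{align*}
Subtract these expansions. As $f\circ\psi\in\cS$ and composition does not increase the supremum norm,
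\[
d(t+\ep)\le\ninf{\te(t+\ep)-f\circ\psi}\le\ninf{\te(t)-f}+C\ep\ninf{H(\te(t)-f)}+C\ep^2.
\]
Apply Lemma~\ref{lem:log} to $g=\te(t)-f$, for which $\ninf{xg'}\le C$ by \eqref{eq:S} and \eqref{eq:basic}. Taking the infimum over $f$, we obtain a constant $C_0>0$ such that
\begin{equation}\label{eq:onestep}
d(t+\ep)\le\bigl(1+C_0\ep\log(1/\ep)\bigr)d(t)+C_0\ep^2.
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{The distance vanishes.}
Suppose that $d(t)=0$, and let $0<s\le\min\{1/(2C_0),\tau-t\}$. Using \eqref{eq:onestep} $n$ times with $\ep=s/n$ gives
\[
d(t+s)\le nC_0\ep^2\,e^{C_0s\log(1/\ep)}=C_0s\,\ep^{1-C_0s}\longrightarrow0\qquad(n\to\infty).
\]
Hence $d=0$ on $[0,\tau]$, and thus on $[0,T)$.

\smallskip\noindent\textbf{Step 3.} \emph{The measure.}
Fix $t$ and choose $f_n=\int p_a\dd\nu_n(a)\in\cS$ converging uniformly to $\te(t)$. By Lemma~\ref{lem:log}, also $Hf_n\to u(t)$ uniformly. A subsequence of $(\nu_n)$ converges weakly to a probability measure $\mu_t$ on the compact interval $[0,\infty]$. For $x\ne0$, the kernels extend continuously to $a\in[0,\infty]$, with $p_\infty=1$ and $p_0=h_0=h_\infty=0$. So \eqref{eq:rep} holds for $x\neq0$, with integrals over $[0,\infty]$. In particular $\mu_t(\{\infty\})\le\te(t,x)\le1-\mu_t(\{0\})$. Letting $x\to\infty$ and $x\to0$ shows that neither endpoint carries mass. At $x=0$, \eqref{eq:rep} is immediate.
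\end{proof}

Define smooth functions $m,J,M$ of time by the Taylor expansions
\begin{equation}\label{eq:taylor}
u=mx-Mx^3+O(x^5),\qquad P=Jx^2+O(x^4).
\end{equation}
All three equal one at $t=0$.

\begin{corollary}\label{cor:moments}
We have $m=\int a^{-1}\dd\mu_t$, $J=\int a^{-2}\dd\mu_t$ and $M=\int a^{-3}\dd\mu_t$. Moreover,
\begin{equation}\label{eq:grad}
\max\{|\te_x|,|u_x|\}\le\frac ux\le m\qquad(x\ne0).
\end{equation}
\end{corollary}

\begin{proof}
Let $x\downarrow0$ and use monotone convergence, successively, in
\begin{equation}\label{eq:quotients}
\frac ux=\int\frac{a\dd\mu_t(a)}{a^2+x^2},\qquad
\frac P{x^2}=\int\frac{\dd\mu_t(a)}{a^2+x^2},\qquad
\frac{mx-u}{x^3}=\int\frac{\dd\mu_t(a)}{a(a^2+x^2)}.
\end{equation}
This identifies the moments. By \eqref{eq:kernel} we may then differentiate \eqref{eq:rep} under the integral sign, and \eqref{eq:grad} follows.
\end{proof}

\section{A commutator formula for the forcing}\label{sec:forcing}

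Let $\cN:=-Du=uu_x-u_t$. Double integrals are taken with respect to $\mathrm d\mu_t(a)\dd\mu_t(b)$, and we omit the time variable.

\begin{lemma}\label{lem:force}
For $x>0$,
\begin{equation}\label{eq:quadratic}
\cN(x)=\iint\frac{b\,h_a(x)}{(a+b)^2}\ge\frac{u(x)^2}{4x}.
\end{equation}
\end{lemma}

\begin{proof}
Since $u_x=H\te_x$ and $u_t=H(u\te_x)$,
\[
\cN(x)=\frac1\pi\int_\R\frac{u(x)-u(y)}{x-y}\,\te_x(y)\dd y
=\iint\left(\frac1\pi\int_\R\frac{h_a(x)-h_a(y)}{x-y}\,p_b'(y)\dd y\right).
\]
Fubini's theorem applies because $|h_a'|\le1/a$, $\norm{p_b'}_{L^1}=2$ and $m<\infty$. Now
\[
\frac{h_a(x)-h_a(y)}{x-y}=\frac{a(a^2-xy)}{(a^2+x^2)(a^2+y^2)},
\]
and only its odd part in $y$, namely $-h_a(x)y/(a^2+y^2)$, contributes against the odd function $p_b'$. Since $p_b'(y)=by\,\partial_b(b^2+y^2)^{-1}$, the expression in parentheses equals
\[
-\frac{b\,h_a(x)}\pi\,\partial_b\int_\R\frac{y^2\dd y}{(a^2+y^2)(b^2+y^2)}
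=-\frac{b\,h_a(x)}\pi\,\partial_b\frac\pi{a+b}=\frac{b\,h_a(x)}{(a+b)^2}.
\]
This proves the identity. For the inequality, symmetrize in $a$ and $b$ and use
\[
\frac{bh_a+ah_b}2=\frac{a^2+b^2+2x^2}{2x}\,h_ah_b\ge\frac{(a+b)^2}{4x}\,h_ah_b.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ode}
Let $I:=\iint(a+b)^{-2}$. Then
\begin{equation}\label{eq:ode}
m'=\frac{m^2}2+I,\qquad J'=2mJ,\qquad M'\le3mM+J^2,
\end{equation}
and
\begin{equation}\label{eq:I}
\frac{J^2}M\le2\sqrt I\le m.
\end{equation}
\end{lemma}

\begin{proof}
Insert $h_a(x)=\frac xa-\frac{x^3}{a(a^2+x^2)}$ in \eqref{eq:quadratic}. Since $b/(a+b)^2\le1/b$ and $m,M<\infty$, dominated convergence gives $\cN=N_1x-N_3x^3+o(x^3)$ as $x\downarrow0$, where $N_k:=\iint a^{-k}b\,(a+b)^{-2}$. After symmetrization,
\[
N_1=\iint\frac{a^2+b^2}{2ab(a+b)^2}=\frac{m^2}2-I,\qquad
N_3=\iint\frac{a^4+b^4}{2a^3b^3(a+b)^2}\ge\iint\frac{(a-b)^2}{2a^3b^3}=mM-J^2,
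\]
where we used $a^4+b^4\ge(a^2-b^2)^2$. Comparing Taylor coefficients in $u_t=uu_x-\cN$ and $P_t=uP_x$ by means of \eqref{eq:taylor}, we find $m'=m^2-N_1$, $M'=4mM-N_3$ and $J'=2mJ$. This is \eqref{eq:ode}.

The second inequality in \eqref{eq:I} follows from $(a+b)^2\ge4ab$. The first is H\"older's inequality:
\[
J^2=\iint\frac1{a^2b^2}\le\left(\iint\frac1{(a+b)^2}\right)^{1/3}\left(\iint\frac{a+b}{a^3b^3}\right)^{2/3}=I^{1/3}(2JM)^{2/3}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem, with explicit constants}\label{sec:main}

\begin{theorem}\label{thm:main}
The maximal solution of \eqref{eq:CCF} with $\te_0(x)=(1+x^2)^{-1}$ satisfies the following for all $t\in[0,T)$.
\begin{itemize}
\item[(i)] $0\le\te(t)\le\te_0$, $\te(t,0)=1$ and $\ninf{u(t)}\le\frac12$.
\smallskip
\item[(ii)] $\frac43\le T\le2$. The function $m(t)=\ninf{u_x(t)}$ is strictly increasing, and $\frac4{3(T-t)}\le m(t)\le\frac2{T-t}$.
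\smallskip
\item[(iii)] $\max\{[\te(t)]_{C^{2/5}},[u(t)]_{C^{2/5}}\}\le\frac12\,5^{8/5}$.
\smallskip
\item[(iv)] $\frac1{6(T-t)}\le\ninf{\te_x(t)}\le\frac2{T-t}$.
\smallskip
\item[(v)] $\min\{[\te(t)]_{C^\beta},[u(t)]_{C^\beta}\}\ge\frac1{32}\,m(t)^{(29\beta-18)/11}$ for every $0<\beta<1$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:intro} follows from this and Proposition~\ref{prop:local}, because $[f]_{C^\alpha}\le[f]_{C^{2/5}}+2\ninf f$ for $\alpha\le2/5$.

\begin{proof}[\textbf{Proof of (i) and (ii)}]
Part (i) follows from \eqref{eq:rep}, which shows in particular that $\te_t=u\te_x\le0$. By \eqref{eq:grad}, $m=u_x(t,0)=\ninf{u_x}$. By Lemma~\ref{lem:ode}, $m$ is strictly increasing and
\[
-\tfrac34\le(1/m)'\le-\tfrac12.
\]
As $1/m$ is positive, $T$ is finite. Proposition~\ref{prop:local} and \eqref{eq:grad} then show that $1/m\to0$ as $t\uparrow T$. Integrating over $(t,T)$ gives $\frac12(T-t)\le1/m(t)\le\frac34(T-t)$. At $t=0$, this reads $\frac43\le T\le2$.
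\end{proof}

\begin{proof}[\textbf{Proof of (iii)}]
We argue as in \cite{CEF}. For $x>0$, both $u$ and $P$ are positive, and \eqref{eq:quadratic} gives
\[
D\Bigl(\frac{u^4}x\Bigr)=\frac{4u^3}x\Bigl(\frac{u^2}{4x}-\cN\Bigr)\le0.
\]
At $t=0$ we have $u^4/x=x^3(1+x^2)^{-4}\le P^{3/2}$. Since $DP=0$ and the flow maps $(0,\infty)$ onto itself, this inequality persists. Thus $u\le x^{1/4}P^{3/8}$ for all $t<T$ and $x>0$.

By \eqref{eq:grad}, $\partial_x(P^{5/8})\le\frac58P^{-3/8}u/x\le\frac58x^{-3/4}$. Integrating from the origin gives $P^{5/8}\le\frac52x^{1/4}$, and therefore $u\le(\frac52)^{3/5}x^{2/5}$. Using \eqref{eq:grad} again, together with parity,
\[
\max\{|\te_x|,|u_x|\}\le\bigl(\tfrac52\bigr)^{3/5}|x|^{-3/5}\qquad(x\ne0).
\]
The integral of the right side over an interval of length $L$ is largest when the interval is centered at the origin, where it equals $\frac12\,5^{8/5}L^{2/5}$.
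\end{proof}

The lower bounds rest on the following consequence of Lemma~\ref{lem:ode}.

\begin{lemma}\label{lem:ratio}
On $[0,T)$ we have $mM\le4J^2$ and $J\le m^{40/11}$.
\end{lemma}

\begin{proof}
Let $R:=mM/J^2$. Then $R(0)=1$, and $R\ge1$ by the Cauchy--Schwarz inequality. By \eqref{eq:ode},
\begin{equation}\label{eq:R}
(\log R)'\le\frac Im-\frac m2+\frac{J^2}M.
\end{equation}
Since $I\le m^2/4$ and $J^2/M=m/R$, this gives $(R-4)'\le-\frac m4(R-4)$. Hence $R\le4$.

On the other hand, $J^2/M\le2\sqrt I\le4I/m+m/4$ by \eqref{eq:I}. So \eqref{eq:R} and \eqref{eq:ode} also give
\[
(\log R)'\le\frac{5I}m-\frac m4=\bigl(\log(m^5J^{-11/8})\bigr)'.
\]
Integrating from $t=0$, we obtain $1\le R\le m^5J^{-11/8}$, which is the second claim.
\end{proof}

\begin{proof}[\textbf{Proof of (iv) and (v)}]
For $x>0$ we have
\[
\frac1{a^2+x^2}=\frac1{a^2}-\frac{x^2}{a^2(a^2+x^2)}\ge\frac1{a^2}-\frac x{2a^3},
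\]
so \eqref{eq:quotients} yields $u\ge mx-\frac12Jx^2$ and $P\ge Jx^2-\frac12Mx^3$. Evaluate at $\ell:=m/(4J)$, which satisfies $M\ell\le J$ by Lemma~\ref{lem:ratio}:
\[
u(t,\ell)\ge\frac{7m\ell}8,\qquad P(t,\ell)\ge\frac{J\ell^2}2=\frac{m\ell}8.
\]
Both $u$ and $P$ vanish at the origin. By the mean value theorem and \eqref{eq:grad}, $m/8\le\ninf{\te_x}\le m$, and (iv) follows from (ii). Finally, the bound $J\le m^{40/11}$ gives
\[
\min\{[\te]_{C^\beta},[u]_{C^\beta}\}\ge\frac m8\,\ell^{1-\beta}\ge\frac{m^{2-\beta}}{32J^{1-\beta}}\ge\frac1{32}\,m^{(29\beta-18)/11}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:compare}
Parts (i)--(iii) have the same constants as \cite[Theorem~5.1]{CEF}. Part (iv) improves the lower bound $\pi/(12\delta\log(3/\delta))$ obtained there for $\delta=T-t\le1/2$. At $\beta=2/3$, part (v) gives the rate $m^{4/33}$ in place of $(\log4m)^{1/9}$.

That theorem also lists three properties of $\mu_t$ which we did not need, and which are quickly recovered. The first moment is finite, since $\pi\int a\dd\mu_t=\norm{\te(t)}_{L^1}\le\pi$. The measure is unique, since $\widehat\te(t,\xi)=\pi\int e^{-a|\xi|}a\dd\mu_t(a)$ and the Laplace transform is injective; in particular $\mu_0=\delta_1$. Lastly, if $t_n\to t<T$, then Step~3 of Proposition~\ref{prop:rep} shows that every weak limit point of $(\mu_{t_n})$ on $[0,\infty]$ is carried by $(0,\infty)$ and represents $\te(t)$. By uniqueness, $\mu_t$ is weakly continuous in time.
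\end{remark}

\appendix
\section{The local theory}\label{app:local}

Proposition~\ref{prop:local} follows from the energy method of \cite[Chapter~3]{MB}, which we recall. Integration by parts and the commutator estimate \cite[Lemma~3.4]{MB},
\[
\norm{\partial_x^j(fg)-f\partial_x^jg}_{L^2}\le C_k\bigl(\ninf{f_x}\norm g_{H^{k-1}}+\norm f_{H^k}\ninf g\bigr),\qquad 0\le j\le k,
\]
show that smooth Sobolev solutions satisfy, for $k\ge2$,
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}\norm\te_{H^k}\le C_k\bigl(\ninf{\te_x}+\ninf{u_x}\bigr)\norm\te_{H^k}.
\end{equation}
The difference $w=\te-\tilde\te$ of two solutions solves $w_t=uw_x+(Hw)\tilde\te_x$. Hence $\frac{\mathrm d}{\mathrm dt}\norm w_{L^2}\le(\ninf{u_x}+\ninf{\tilde\te_x})\norm w_{L^2}$, which gives uniqueness.

For existence, let $\Pi_n$ be the Fourier projection onto $[-n,n]$, and solve the ordinary differential equation $\te^n_t=\Pi_n((H\te^n)\te^n_x)$ in $\Pi_nL^2$ with datum $\Pi_n\te_0$. Estimate \eqref{eq:energy} holds for $\te^n$ as well. With $k=2$, it bounds $\te^n$ in $H^2$ on a time interval depending only on an upper bound for $\norm{\te_0}_{H^2}$. It then bounds $\te^n$ in every $H^k$ on that same interval. The difference estimate holds for $\te^n-\te^{n'}$, $n'>n$, with an additional error $O(1/n)$. Thus $\te^n$ converges uniformly in time in $L^2$, and by interpolation in every $H^k$, to a solution.

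If $T<\infty$ and $\ninf{\te_x}+\ninf{u_x}$ were bounded on $[0,T)$, then \eqref{eq:energy} would bound $\norm\te_{H^2}$, and the construction would extend the solution beyond $T$.

\end{document}
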